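\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,xspace,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\PlP}{\ensuremath{\mathcal P}\xspace}
\newcommand{\PlQ}{\ensuremath{\mathcal Q}\xspace}
\newcommand{\PlX}{\ensuremath{\mathcal X}\xspace}
\newcommand{\PlF}{\ensuremath{\mathcal F}\xspace}
\newcommand{\PlL}{\ensuremath{\mathcal L}\xspace}
\newcommand{\etal}{\emph{et al.}\xspace}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On Multi-Round Discrete Voronoi Games:\\ PSPACE-Completeness on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

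\begin{abstract}
Let $V$ be a multiset of $n$ voters in $\Reals^d$. Two players \PlP and \PlQ take turns placing points, and each voter goes to the owner of the nearest point. We study the complexity of deciding whether the first player, \PlP, can secure half of the voters.

De Berg, Kisfaludi-Bak and Mehr solved the one-round game in $\Reals^1$ in polynomial time, and conjectured that the multi-round game is PSPACE-hard. We prove their conjecture in every dimension: the game in which the players alternately place single points on an initially empty board is PSPACE-complete already in $\Reals^1$. We also determine the complexity in $\Reals^1$ for every fixed number $t\geq 3$ of turns, where a turn may consist of many points: the problem is $\Sigma_{t-2}^P$-complete. Thus a single extra turn makes the one-round game NP-complete, and the game with $r\geq 2$ rounds is $\Sigma_{2r-2}^P$-complete. All results hold with multiplicities written in unary.
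\end{abstract}

\section{Introduction}
Voronoi games model two competitors who open facilities for customers that visit the nearest one. In the original game of Ahn~\etal~\cite{ahn}, the players alternately place single points in a region, and each collects the measure of his or her Voronoi cells. Ahn~\etal showed that the second player wins on a circle and on a segment. Later work concentrated on the one-round game, where the first player places all his points before the second player starts~\cite{cheong,fekete}. For the game with many rounds, Fekete and Meijer~\cite{fekete} conjectured that optimal play is PSPACE-complete. De Berg, Kisfaludi-Bak and Mehr~\cite{bkm} conjectured PSPACE-hardness for the discrete version, which is the subject of this paper.

\mypara{Multi-round discrete Voronoi games.}
An instance consists of a multiset $V$ of $n$ \emph{voters} with integer coordinates in $\Reals^d$, and a \emph{schedule} $\sigma=(k_1,\ldots,k_t)$ of positive integers. The voters are listed with repetitions and the $k_i$ are given in unary. The game starts from the empty board and has $t$ \emph{turns}. Turn~$i$ belongs to \PlP if $i$ is odd and to \PlQ if $i$ is even, and it consists of $k_i$ \emph{moves}. In a move the player places a point anywhere in $\Reals^d$. A point placed on an occupied location is discarded. (Forbidding such moves makes no difference; see Lemma~\ref{lem:project}.)

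Let $P$ and $Q$ be the final point sets of the players. As in~\cite{bkm}, player \PlP wins a voter $v$ if $\dist(v,P)\leq\dist(v,Q)$, and otherwise \PlQ wins~$v$. We write $\Gamma_\sigma(V)$ for the number of voters that \PlP wins under optimal play, and the problem is to decide whether $\Gamma_\sigma(V)\geq n/2$. A \emph{round} is a turn of \PlP followed by a turn of \PlQ, so the one-round game is the case $t=2$. The \emph{alternating game} is the case where $t$ is even and every $k_i$ equals~$1$.

\mypara{Previous work.}
For the one-round game in $\Reals^1$, Banik~\etal~\cite{banik-line} gave an algorithm that is exponential in the number of points placed. De Berg~\etal~\cite{bkm} obtained running time $O(k_1n^4)$, and they proved that the one-round game is $\Sigma_2^P$-hard in $\Reals^2$. In location theory the one-round game on a line is known as the absolute $(r,p)$-centroid problem on a path. Spoerhase and Wirth~\cite{sw} described the optimal reply of the second player, and showed that the first player's problem is NP-hard when multiplicities are written in binary. Recent results on the one-round game can be found in~\cite{bw,maharaj}.

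Much less is known about more rounds. The alternating game with two rounds on a line can be solved in polynomial time~\cite{banik-two}. Teramoto, Demaine and Uehara~\cite{tdu} proved PSPACE-completeness for the Voronoi game on general graphs. Meijer~\etal~\cite{devil} list the continuous Euclidean game among the games whose complexity remains to be determined. We have not found a published proof of the conjecture of De Berg~\etal in any dimension.

\mypara{Our results.}
We prove that the alternating game is PSPACE-complete in $\Reals^1$, and PSPACE-hard in $\Reals^d$ for every $d$. We also prove that for every fixed $t\geq3$ the game with $t$ turns in $\Reals^1$ is $\Sigma_{t-2}^P$-complete. Together with the algorithm of~\cite{bkm} this gives the following classification for $d=1$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$t=2$ \cite{bkm} & $t=3$ & $t=4$ & fixed $t\geq3$ & $t$ part of the input\\ \hline
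in P & NP-complete & $\Sigma_2^P$-complete & $\Sigma_{t-2}^P$-complete & PSPACE-complete
\end{tabular}
\end{center}

The obstacle to hardness on a line is that an occupied location separates the voters on its two sides. Hence there is no room for the wires of a planar reduction, and with unary multiplicities we cannot use large weights to encode a knapsack problem either. We transmit information through the rules of play instead, in two different ways. In the alternating game we use two distant clusters of equal size: when one player takes one of them, the other player must take the other. With a bounded number of turns this coupling is not available. There we use the fact that the last player takes exactly the gains above some global threshold. We let the opponent control this threshold, and we let different thresholds test different constraints.

Section~\ref{sec:algo} shows that the last two turns can be evaluated in polynomial time from any position. Sections~\ref{sec:pspace} and~\ref{sec:ph} contain the hardness proofs, and Section~\ref{sec:contain} the matching upper bounds.

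\section{A polynomial-time algorithm for the last two turns}\label{sec:algo}

\subsection{Notation and basic properties}
From now on $V\subset\Ints$, and $I:=[\min V,\max V]$. We identify $\Reals^1$ with the first coordinate axis of~$\Reals^d$. A \emph{position} is a finite set of points, each with an owner. We write $y_+:=\max(y,0)$.

\begin{lemma}\label{lem:project}
The game in $\Reals^d$ has the same value as the game in which all points must lie in~$I$. This remains true if moves on occupied locations are forbidden in the former game.
\end{lemma}
\begin{proof}
Let $\pi(y)$ be the point of $I$ nearest to $y$. If $y\notin I$, then $\pi(y)$ is strictly closer than $y$ to every voter. Let \PlX be either player. He runs an optimal strategy in an imaginary game on $I$, where he enters each move $y$ of the opponent as $\pi(y)$. When the strategy asks for~$x$, he plays $x$ if it is free in the real game, and some free location outside $I$ otherwise.

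Every location of $I$ that is occupied in the real game is also occupied in the imaginary game. Hence \PlX really owns all his imaginary points. Now let $y$ be a real point of the opponent. In the imaginary game $\pi(y)$ is occupied. If the opponent owns it there, then $y$ is no closer to any voter than one of her imaginary points. If \PlX owns it, then $y\neq\pi(y)$, so $y$ is strictly farther from every voter than a point of~\PlX. Thus \PlX wins every voter that he wins in the imaginary game. This holds for both players, and \PlX never plays on an occupied location.
\end{proof}

The next lemma discretizes the game. Its proof is in the spirit of the region construction for timed automata~\cite{alur}; for the one-round game a half-integer grid is known to suffice~\cite{sw}.

\begin{lemma}\label{lem:grid}
Consider the game on $I$. If the voters and all points placed so far lie in $\delta\Ints$, then the player to move has an optimal move in $\frac{\delta}{4}\Ints$.
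\end{lemma}
\begin{proof}
Let $x$ be an optimal move. We may assume that $\xi:=\dist(x,\delta\Ints)$ lies in $(0,\delta/2)$. Take an increasing bijection $\varphi$ of $[0,\delta/2]$ with $\varphi(\xi)=\delta/4$, and extend it to $\Reals$ by the rules $\varphi(-y)=-\varphi(y)$ and $\varphi(y+\delta)=\varphi(y)+\delta$. Then $\varphi$ fixes all voters and all points placed so far, it maps $I$ onto $I$, and $\varphi(x)\in\frac{\delta}{4}\Ints$.

For a voter $v$ we have $|y-v|\leq|z-v|$ if and only if $y$ lies between $z$ and $2v-z$. Since $\varphi$ is increasing and $\varphi(2v-z)=2v-\varphi(z)$, it preserves all such comparisons. So $\varphi$ is an outcome-preserving bijection between the continuations after $x$ and those after~$\varphi(x)$.
\end{proof}

\subsection{Gains and thresholds}
Let \PlF be the player who has the last turn, let $\ell$ be the number of moves in that turn, and let \PlL be the other player. Consider a non-empty position. Its \emph{gaps} are the maximal open intervals without occupied locations. The winner of a voter in a gap $J$ depends only on the endpoints of $J$ and on the points later placed inside~$J$.

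Let $c_i(J)$ be the largest number of voters in $J$ that \PlF can win by placing $i$ points in~$J$. These points can be taken between the first voter $u$ and the last voter $u'$ of $J$, and hence in~$I$. By occupying $u$ and $u'$ she wins all voters of $J$, so $c_2(J)=|V\cap J|$. Moreover, every voter in $J$ is already won by a point at $u$ alone or by a point at $u'$ alone, depending on which end of $J$ is nearest to it. Therefore $c_1(J)-c_0(J)\geq c_2(J)-c_1(J)\geq0$. We call these two differences the \emph{gains} of~$J$. For a \emph{threshold} $\tau\geq0$ define
\[
f_\tau(J):=\max_{i\in\{0,1,2\}}\big(c_i(J)-i\tau\big)=c_0(J)+\sum_{\text{gains $g$ of $J$}}(g-\tau)_+ .
\]
For a position $\Pi$, let $f_\tau(\Pi)$ be the sum of $f_\tau(J)$ over all gaps, plus the number of voters that coincide with a point of~\PlF. The following lemma combines the description of the last turn in~\cite{sw,bkm} with a standard formula for the sum of the $\ell$ largest of a set of numbers~\cite{ot}.

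\begin{lemma}\label{lem:last}
With an optimal last turn from position $\Pi$, player \PlF wins $\min_{\tau\in\{0,\ldots,n\}}\big(\tau\ell+f_\tau(\Pi)\big)$ voters. If at most $\ell$ gains exceed $T\geq0$, then the minimum is attained at some $\tau\leq T$.
\end{lemma}
\begin{proof}
The gaps are independent and the first gain of a gap is at least its second gain. Hence \PlF adds the $\ell$ largest gains to what she already has, where we pad the list of gains with zeros. The sum of these $\ell$ gains is at most $\tau\ell+\sum_g(g-\tau)_+$ for every $\tau\geq0$, with equality when $\tau$ is the $(\ell+1)$-st largest gain.
\end{proof}

\subsection{The dynamic program}
We now extend the polynomial-time bound of De Berg~\etal~\cite{bkm} to positions that already contain points of both players. We use their two main ideas, namely fixing a threshold and pushing the last point as far to the right as possible. We do not optimize the running time.

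\begin{theorem}\label{thm:two}
Suppose that only two turns remain in the game on $I$, and that all points placed so far lie in $4^{-i}\Ints$. Then the value of the position can be computed in time polynomial in $i$ and the size of the instance.
\end{theorem}
\begin{proof}
Let \PlL have $k$ moves. By Lemma~\ref{lem:grid} we may restrict them to the grid $I\cap4^{-i-k}\Ints$. By Lemma~\ref{lem:last} it suffices to find, for each $\tau\in\{0,\ldots,n\}$, the smallest value of $f_\tau$ that \PlL can reach.

The voters and the old points divide $I$ into \emph{cells}, which are single locations and open intervals. We may assume that \PlL places at most one point in each cell. Indeed, suppose he places several in an open cell $(a,b)$, the rightmost being~$p$. Replace the others by a single point at $a$, which is discarded if $a$ is occupied. Every voter is strictly closer to $a$ or to $p$ than to any location in $(a,p)$. So any reply of \PlF to the new position would have won at least as many voters before the replacement.

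For an occupied location $x$, let the \emph{cost} of $x$ be the contribution of $(-\infty,x]$ to $f_\tau$. For a cell $C$ and integers $0\leq j\leq k$ and $0\leq s\leq n$, let $X(C,j,s)$ be the largest grid point $x\in C$, if any, with the following property: \PlL can place $j$ new points, in distinct cells and none to the right of $x$, such that $x$ is occupied and has cost at most~$s$. Note that $C$ determines the owner of~$x$.

Let $x'$ be the occupied location preceding $x$ in such a solution. Let $C'$ be its cell, $s'$ its cost, and $j'$ the number of new points up to~$x'$. Thus $j'=j$ if $x$ is an old point, and $j'=j-1$ otherwise. We may replace the part of the solution up to $x'$ by one that realizes $X(C',j',s')$. This can only move a point of \PlL to the right within its cell. The gap $(x',x)$ then keeps its voters and none of its values $c_0,c_1,c_2$ increases, so $f_\tau((x',x))$ does not increase.

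Hence we obtain $X(C,j,s)$ as follows. Try all $s'$ and all cells $C'$ to the left of $C$ with no old point in between, and put $x':=X(C',j',s')$. If no old point lies to the left of $C$, also try $x'=-\infty$ with $j'=s'=0$. In each case find the largest grid point $x\in C$ whose resulting cost is at most~$s$. The cost is non-decreasing as $x$ moves to the right in $C$, so binary search applies. A value $f_\tau((x',x))$ is computable in polynomial time, because the voters won by a point in $(x',x)$ change only when that point passes one of the locations $2v-x'$ or $2v-x$ with $v\in V$.

Finally we minimize $s+f_\tau\big((X(C,j,s),\infty)\big)$ over all entries for which no old point lies to the right of~$C$.
\end{proof}

\section{PSPACE-hardness for \texorpdfstring{$d\geq1$}{d>=1}}\label{sec:pspace}
We first describe a way to force the opening of the game, which we will use again in Section~\ref{sec:ph}. Then we turn a quantified Boolean formula into a problem on paths, and finally we place these paths on the line.

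\subsection{Forcing the opening}\label{sec:opening}
Our instances have special locations called \emph{anchors}, which are partitioned into \emph{levels} $A_1,\ldots,A_\Lambda$. Each anchor of $A_i$ carries $w_i$ \emph{heavy} voters. We require $w_i-w_{i+1}\geq M$ for all $i$, where $w_{\Lambda+1}:=0$ and $M$ is a positive parameter. All other voters are \emph{light}; they may also lie on anchors.

Put $N_i:=|A_1|+\cdots+|A_i|$ and $N:=N_\Lambda$. Number the moves of the whole game consecutively. We call moves $N_{i-1}+1,\ldots,N_i$ the \emph{moves of level~$i$}. Both players will have a move after move~$N$. Let $s_{\PlX}(j)$ be the number of moves of player \PlX among the first $j$ moves, and define
\[
W_{\PlX}:=\sum_{i=1}^{\Lambda}(w_i-w_{i+1})\,s_{\PlX}(N_i).
\]
This is the number of heavy voters that \PlX gets if the first $N$ moves occupy the anchors level by level. In particular, $W_{\PlP}+W_{\PlQ}$ is the total number of heavy voters. A player plays \emph{greedily} if, as long as some anchor is free, he occupies a free anchor of the earliest possible level.

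\begin{lemma}\label{lem:greedy}
Suppose \PlX plays greedily. Let $o_i$ be the number of anchors in $A_1\cup\cdots\cup A_i$ that he owns at the end of the game.
\begin{enumerate}
\item[(i)] We have $o_i\geq s_{\PlX}(N_i)$ for all $i$, and \PlX wins at least $W_{\PlX}+\sum_i(w_i-w_{i+1})(o_i-s_{\PlX}(N_i))$ heavy voters.
\item[(ii)] If $o_i=s_{\PlX}(N_i)$, then all of $A_1\cup\cdots\cup A_i$ is occupied before the first move of \PlX after move~$N_i$. If that move is move $N_i+1$, then the first $N_i$ moves occupied exactly these anchors.
\end{enumerate}
\end{lemma}
\begin{proof}
Before each of the first $N_i$ moves some anchor of $A_1\cup\cdots\cup A_i$ is free, so \PlX takes such an anchor in each of his $s_{\PlX}(N_i)$ moves among them. If one is still free at his next move, he takes one more. His anchors carry $\sum_i(w_i-w_{i+1})o_i$ heavy voters.
\end{proof}

We call the play \emph{tight} for the greedy player \PlX if $o_i=s_{\PlX}(N_i)$ for all~$i$. If it is not tight, then \PlX wins at least $W_{\PlX}+M$ heavy voters. If it is tight, then each player owns as many anchors of $A_i$ as he has moves of level~$i$. Furthermore, if the first move of level $i$ belongs to \PlX in a tight play, then at that move all earlier levels are occupied and all of $A_i$ is free. So \PlX can choose among the anchors of $A_i$ knowing all earlier choices. Whenever we prescribe such a choice below and the position is not of the expected form, \PlX makes an arbitrary greedy move.

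A \emph{wall} of \PlX is an anchor in a level all of whose moves belong to~\PlX. In a tight play every wall ends up with its designated owner. An \emph{\PlX-pocket of size $g$} consists of two walls of \PlX at distance~$2$, with $g$ light voters at their midpoint, the \emph{center} of the pocket. When \PlX owns both walls, he wins these voters unless the opponent plays between the walls. Different gadgets are always placed in disjoint intervals at integer coordinates.

\subsection{A formula problem on paths}
Let $\Phi$ be a quantified Boolean formula whose matrix $\phi$ is a conjunction of $m\geq1$ clauses, each with three occurrences of literals. Deciding whether $\Phi$ is true is PSPACE-complete~\cite{sm}. We convert $\Phi$ into a special instance of quantified {\sc Max-2-Sat}. The general version of that problem was used for a scoring game on graphs by Bagan~\etal~\cite{incidence}. We need a version in which the clauses form disjoint paths on the literals.

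We add the following variables, all quantified existentially after the original ones. Each occurrence $o$ of a literal gets two variables $y_o$ and $y'_o$, and each clause $C$ gets a variable~$u_C$. A literal $\lambda$ with occurrences $o_1,\ldots,o_j$ gets its own variables $z_2,\ldots,z_j$, and we put $z_1:=\lambda$. Now form the following sequences of literals, called \emph{paths}:
\begin{align*}
&(y'_{o_i},\ \neg y_{o_i},\ z_i,\ \neg z_{i+1}) &&\text{for the $i$-th occurrence $o_i$ of a literal,}\\
&(u_C,\ \neg y'_a,\ \neg y'_b,\ \neg y'_c,\ \neg u_C) &&\text{for a clause $C$ with occurrences $a,b,c$.}
\end{align*}
For the last occurrence of a literal the entry $\neg z_{i+1}$ is omitted. No literal appears twice in these paths. Two consecutive literals of a path form a \emph{link}, which is \emph{violated} if both are false. Let $r$ be the number of links. The \emph{score} of an assignment is the number of non-violated links plus the number of true variables~$y_o$.

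\begin{lemma}\label{lem:paths}
An assignment of the original variables extends to an assignment with score at least $r+m$ if and only if it satisfies~$\phi$.
\end{lemma}
\begin{proof}
Suppose $\phi$ is satisfied. Give each $z_i$ the value of its literal $\lambda$. Select one true occurrence in each clause, and make $y_o$ and $y'_o$ true exactly for the selected occurrences. Make $u_C$ true exactly when $a$ is the selected occurrence of~$C$. No link is violated, so the score is $r+m$.

Conversely, consider any assignment and a clause~$C$. If $j$ of the variables $y'_a,y'_b,y'_c$ are true, then at least $j-1$ links of the path of $C$ are violated. (If $y'_a$ and $y'_c$ are both true, then the first or the last link is violated.) If $y_o$ is true and $y'_o$ is false, then the link $(y'_o,\neg y_o)$ is violated. Charge these seven links to~$C$. Then the number of true variables among $y_a,y_b,y_c$ exceeds the number of violated links charged to $C$ by at most one.

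So a score of $r+m$ requires that every clause has an occurrence $o$ with $y_o$ true, and that no uncharged link is violated. If $o$ is the $i$-th occurrence of $\lambda$, the uncharged links force $z_i,z_{i-1},\ldots,z_1=\lambda$ to be true. Hence $\phi$ is satisfied.
\end{proof}

Thus, when the variables are set in the order of quantification, the existential player can force a score of at least $r+m$ if $\Phi$ is true, and the universal player can force a smaller score otherwise.

\subsection{The reduction}
Put $U:=3r+3m$ and $\omega:=U+r+1$. We use the following gadgets.
\begin{description}
\item[Path gadgets.] Every literal gets an anchor, and we regard the literal as true when \PlP owns this anchor. The anchors of each path are placed in order, at distance $5$ from one another. Between consecutive anchors $x$ and $x+5$ we put one light voter at $x+2$ and one at $x+3$. We call $(x,x+5)$ a \emph{link gap}. We also put one light voter on the anchor of each literal~$y_o$.
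\item[Pockets.] There are $r$ \PlP-pockets of size $1$ and $2r$ \PlQ-pockets of size~$\omega$.
\item[The ladder.] There is an anchor at the origin, and there is one light voter at each of $3,3^2,\ldots,3^Z$. The even number $Z$ is specified below. All other gadgets and anchors have negative coordinates.
\end{description}
The large pockets keep \PlP busy after the opening, and the small ones give \PlQ something to do once she has dealt with the links. The ladder compensates \PlQ for moving second in the opening. There are $U$ light voters in the path gadgets and the \PlP-pockets together, and $S:=U+2r\omega$ light voters outside the ladder.

Level $A_1$ consists of a single extra anchor, and $A_2:=\{0\}$. Next there is, for each variable in the order of quantification, a level with the anchors of its two literals. After that each wall forms a level by itself. We insert levels consisting of one dummy anchor so that the following holds.
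\begin{itemize}
\item The first move of a variable's level belongs to \PlP if the variable is existential, and to \PlQ if it is universal.
\item The move of a wall's level belongs to the designated owner of the wall.
\item The number $N$ of anchors is even, and the last level is a single anchor.
\end{itemize}
The game is the alternating game with $N+2r$ moves. It remains to choose the weights. Define
\[
M:=S+r+1,\qquad \theta:=r\omega+r+m,\qquad w_i:=Z+(\Lambda-i+1)M\ \ (2\leq i\leq\Lambda),\qquad w_1:=w_2+Z/2+M .
\]
Note that $0<\theta\leq S$. We have $W_{\PlP}-W_{\PlQ}=Z/2+M+D$, where $D$ is the alternating sum of the weights of the last $N-2$ anchors in non-increasing order. Since $N-2$ is even, $D$ is non-negative and does not depend on~$Z$. We set $Z:=2(M+D+2\theta-S)$, which is positive. From $n=W_{\PlP}+W_{\PlQ}+S+Z$ we then get
\begin{equation}\label{eq:half}
W_{\PlP}+\theta=n/2 .
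\end{equation}
The numbers $n$ and $Z$ are polynomial in the size of $\Phi$, so the instance can be written down in polynomial time.

Suppose the first $N$ moves have occupied the anchors, with the walls owned as designated and the literal anchors encoding an assignment. Let $b$ be the number of links with two true literals. At this moment the number of light voters that \PlP holds in the path gadgets and the \PlP-pockets is
\begin{equation}\label{eq:hold}
r+\mathrm{score}+b ,
\end{equation}
because he holds one voter in a link gap for each true literal of the link.

\begin{lemma}\label{lem:true}
If $\Phi$ is true, then \PlP can win at least $W_{\PlP}+\theta$ voters.
\end{lemma}
\begin{proof}
Player \PlP plays greedily, and in the levels of existential variables he follows a strategy that forces a score of at least $r+m$. Once no anchor is free, he occupies free centers of \PlQ-pockets.

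If the play is not tight, he wins at least $W_{\PlP}+M>W_{\PlP}+\theta$ voters. Suppose it is tight. Then each player owns one anchor of every variable, and \PlP made each of his choices after all earlier variables had been set. So the score is at least $r+m$. Move $N+1$ belongs to \PlP, so by Lemma~\ref{lem:greedy} the first $N$ moves occupied exactly the anchors.

In his remaining $r$ moves \PlP occupies $r$ of the $2r$ large centers, which gives him $r\omega$ voters. Now consider the voters counted in~\eqref{eq:hold}. To take any of them, \PlQ must play in the gap containing it. Each gap contains at most one of these voters, except for $b$ link gaps that contain two. So her $r$ points take at most $r+b$ of them, and \PlP wins at least $r\omega+\mathrm{score}\geq\theta$ light voters.
\end{proof}

For the converse we need to understand the ladder. Assume that the origin is occupied. The \emph{run} of a point $p\geq0$ of \PlP is the set of voters strictly between $p$ and the next occupied location to its right (or $\infty$). We call $p$ \emph{live} if its run is non-empty. Different runs are disjoint. A move of \PlP increases the number of live points by at most one, and a move of \PlQ enlarges no run. Player \PlQ \emph{answers} a live point by occupying the leftmost voter of its run, after which the point is no longer live.

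\begin{lemma}\label{lem:ladder}
The number of ladder voters won by \PlP is at most the number of his points in $(0,\infty)$ plus the total size of the runs.
\end{lemma}
\begin{proof}
Suppose the voter $3^j$ lies in no run and \PlP has no point in $[3^j,3^{j+1})$. Then the last occupied location in $[0,3^j]$ belongs to \PlQ. It is at distance at most $3^j$ from the voter. Points of \PlP to the left of it are farther away, and those to the right of it are at distance at least $2\cdot3^j$. So \PlQ wins the voter. The lemma follows because the intervals $[3^j,3^{j+1})$ are disjoint.
\end{proof}

\begin{lemma}\label{lem:false}
If $\Phi$ is false, then \PlQ can hold \PlP to fewer than $W_{\PlP}+\theta$ voters.
\end{lemma}
\begin{proof}
Player \PlQ plays greedily, and in the levels of universal variables she follows a strategy that forces a score below $r+m$. Once no anchor is free, she makes the first of the following moves that is available, and an arbitrary move if none is.
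\begin{enumerate}
\item Answer a live point with a largest run.
\item Occupy a voter in a link gap between two anchors of \PlP that contains no point yet. This wins both voters of the gap.
\item Occupy the free center of a \PlP-pocket.
\end{enumerate}

If \PlQ ends up with more than $N/2$ anchors, then by Lemma~\ref{lem:greedy}(i) she wins at least $W_{\PlQ}+w_\Lambda=W_{\PlQ}+Z+M$ heavy voters. Then \PlP wins at most $W_{\PlP}-M+S<W_{\PlP}$ voters. So assume that she gets exactly $N/2$ anchors. By Lemma~\ref{lem:greedy}(ii) all anchors are occupied before move $N+2$, and \PlP owns $N/2$ of them. Hence he has at most one other point before move $N+2$, and at most $r$ other points at the end. There are three cases.

\medskip\noindent\emph{Case 1: \PlP owns the origin.}
At move $N+2$ there are at most two live points. By induction there are at most two before each later move of \PlQ, and at most one after it. Since she answers a largest run, a run that remains has size at most $Z/2$. She has the last move, so by Lemma~\ref{lem:ladder} player \PlP wins at most $Z/2+r$ ladder voters. On the other hand, \PlQ owns at least one anchor of $A_1\cup A_2$, so she owns the anchor in~$A_1$. As $s_{\PlQ}(N_1)=0$, Lemma~\ref{lem:greedy}(i) gives her at least $W_{\PlQ}+Z/2+M$ heavy voters. Thus \PlP wins at most $W_{\PlP}-M+S+r<W_{\PlP}$ voters.

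\medskip
In the other two cases \PlQ owns the origin. Then there is at most one live point at move $N+2$, and there is none after each of her moves from then on. So \PlP wins at most $r$ ladder voters.

\medskip\noindent\emph{Case 2: \PlQ owns the origin and the play is not tight.}
Then \PlP wins at most $W_{\PlP}-M+S+r<W_{\PlP}$ voters.

\medskip\noindent\emph{Case 3: the play is tight.}
Then \PlP wins exactly $W_{\PlP}$ heavy voters, and the anchors encode an assignment with score less than $r+m$. The last level is a single anchor and move $N$ belongs to \PlQ. By Lemma~\ref{lem:greedy}(ii), applied with $i=\Lambda-1$, the first $N$ moves therefore occupied exactly the anchors.

If one of the remaining $r$ moves of \PlP is not inside a \PlQ-pocket, then he wins at most $(r-1)\omega+U+r<r\omega<\theta$ light voters. Otherwise he wins no ladder voter and never has a live point. Then \PlQ plays in the $b$ link gaps between two anchors of \PlP and in $r-b$ \PlP-pockets, which takes $r+b$ of the voters counted in~\eqref{eq:hold}. So \PlP wins at most $r\omega+\mathrm{score}<\theta$ light voters.
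\end{proof}

Lemmas~\ref{lem:true} and~\ref{lem:false} together with~\eqref{eq:half} show that \PlP wins the game if and only if $\Phi$ is true. By Lemma~\ref{lem:project} the same instance works in every dimension.

\begin{theorem}\label{thm:pspace}
For every $d\geq1$, deciding the winner of the alternating discrete Voronoi game in $\Reals^d$ is PSPACE-hard.
\end{theorem}

\paragraph{{\rm\emph{Remark.}}}
We used the value of $Z$ only to obtain~\eqref{eq:half}. Taking $Z=0$ shows that computing $\Gamma_\sigma(V)$ is PSPACE-hard even when all coordinates are polynomially bounded.

\section{\texorpdfstring{$\Sigma_{t-2}^P$}{Sigma(t-2)}-hardness for \texorpdfstring{$t$}{t} turns}\label{sec:ph}
Fix $t\geq3$. As before, \PlF is the player of turn $t$ and \PlL is the player of turn $t-1$. We reduce from quantified formulas with $t-2$ alternating non-empty blocks of quantifiers, the last of which is existential, and a matrix in 3-{\sc cnf}. Deciding the truth of such a formula is $\Sigma_{t-2}^P$-complete for odd $t$ and $\Pi_{t-2}^P$-complete for even $t$~\cite{stockmeyer,wrathall}.

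Block $i$ will be set by the player of turn $i$, so \PlF sets the existential blocks. We will construct a game that \PlF wins if and only if the formula is true. Since $\PlF=\PlP$ for odd $t$ and $\PlF=\PlQ$ for even $t$, this proves $\Sigma_{t-2}^P$-hardness in both cases.

\subsection{From formulas to equations}
An anchor borders only two gaps, so we first arrange that each variable occurs at most twice. We replace the matrix by linear equations over $\{0,1\}$, adding all new variables to the last block. For each original variable $x$ we add a variable $\bar x$ and the equation $x+\bar x=1$. For each occurrence $o$ of a literal we add a variable~$v_o$. If $x$ has $j$ negative and $j'$ positive occurrences, we add the equations
\[
j\,x+\sum_{o\text{ negative}}v_o=j \qquad\text{and}\qquad j'\,\bar x+\sum_{o\text{ positive}}v_o=j' .
\]
They force each $v_o$ to equal the value of its literal. For a clause with occurrences $a,b,c$ we add the equation $v_a+v_b+v_c+s+s'=3$, where $s$ and $s'$ are new. The new variables can be set to satisfy all equations if and only if the original ones satisfy the matrix.

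Finally, we double the size of every block by adding variables that occur in no equation. We require that assignments are \emph{balanced}, that is, exactly half of the variables of each block are set to~$1$. Because of the added variables this does not restrict either player. We now have variables $x_1,\ldots,x_\nu$ and equations
\[
\textstyle\sum_i a_{e,i}\,x_i=b_e\qquad(e=1,\ldots,m),
\]
with polynomially bounded non-negative integer coefficients. Each variable has a non-zero coefficient in at most two equations. For $0\leq j\leq m$ define
\[
E_j(x):=\sum_{e\leq j}\Big(\sum_i a_{e,i}\,x_i-b_e\Big),\qquad
\Delta_j(x):=\sum_{j'=0}^{m}E_{j'}(x)-(m+1)E_j(x),
\]
and let $\Delta(x):=\min_j\Delta_j(x)$. The integers $\Delta_j(x)$ sum to zero. They all vanish if and only if every $E_j(x)$ equals $E_0(x)=0$. Therefore
\begin{equation}\label{eq:delta}
\Delta(x)=0\ \text{ if $x$ satisfies all equations,}\qquad \Delta(x)\leq-1\ \text{ otherwise.}
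\end{equation}
Our goal is an endgame in which \PlF wins a constant plus $\Delta(x)$ light voters.

\subsection{The gadgets}
Let $D:=(m+1)\max_{e,i}a_{e,i}$ and $T:=mD$. Thresholds $\tau$ will range over $\{0,\ldots,T\}$. In this subsection $f_\tau$ counts light voters only.

\mypara{Variable gadgets.}
Variable $x_i$ gets an anchor, and $x_i=1$ means that \PlF owns it. On this anchor we put $d_i:=\sum_e(m+1-e)\,a_{e,i}$ light voters. On each side there is a wall of \PlL at distance~$12$. Each of the two resulting gaps has parameters $(u,s)$ and contains
\[
T-s,\quad s,\quad u\quad\text{light voters at distances}\quad 4,\quad 7,\quad 11
\]
from the anchor of $x_i$, respectively. For every equation $e$ with $a_{e,i}>0$, one of the two gaps gets the parameters $u=(e-1)D$ and $s=(m+1)a_{e,i}$. Any remaining gap gets $u=s=0$. Note that $s\leq D$ and $u+s\leq T$.

Let $J$ be such a gap. If $x_i=1$, then \PlF holds the first cluster and can take the other two with one point. So $f_\tau(J)=T-s+(u+s-\tau)_+$. If $x_i=0$, then \PlF holds nothing in~$J$. One point in $J$ wins voters only in an interval of length $6$, so it cannot win both the first and the third cluster, but it can win the first two. Since $u+s\leq T$, the gains are $T$ and $u$, and $f_\tau(J)=T-\tau+(u-\tau)_+$. Both cases are covered by
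\[
f_\tau(J)=T-\tau+(u-\tau)_++x_i\big(\tau-\rho_J(\tau)\big),\qquad\text{where}\quad \rho_J(\tau):=s-(u+s-\tau)_++(u-\tau)_+ .
\]
We have $\rho_J(\tau)=0$ for $\tau\leq u$ and $\rho_J(\tau)=s$ for $\tau\geq u+s$. So if $J$ belongs to equation $e$, then $\rho_J(jD)$ equals $(m+1)a_{e,i}$ when $e\leq j$, and it is zero otherwise.

Let $H_\tau(x)\geq0$ be the total contribution of the variable gadgets to $f_\tau$. For $\tau=jD$, the part of it that depends on $x$ is
\[
2\tau\sum_i x_i+\sum_i d_i\,x_i-(m+1)\sum_{e\leq j}\sum_i a_{e,i}\,x_i .
\]
The first term equals $\tau\nu$ for every balanced $x$. The other two terms differ from $\Delta_j(x)$ by a constant. Hence there are polynomially bounded integers $\kappa_j$, which are easy to compute, such that $H_{jD}(x)=\kappa_j+\Delta_j(x)$ for all balanced~$x$. Define $K(jD):=-\kappa_j$ for $0\leq j\leq m$, and $K(\tau):=0$ for all other~$\tau$. Since $\Delta(x)\leq0\leq H_\tau(x)$, we obtain
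\begin{equation}\label{eq:K}
\min_{0\leq\tau\leq T}\big(K(\tau)+H_\tau(x)\big)=\Delta(x)\qquad\text{for all balanced $x$.}
\end{equation}

\mypara{Threshold gadgets.}
It remains to realize the function $K$ in the game. On $\{0,\ldots,T\}$ we can write
\begin{equation}\label{eq:hinges}
K(\tau)=C+\beta\tau+\sum_{g\in G^+}(g-\tau)_+-\sum_{g\in G^-}(g-\tau)_+ ,
\end{equation}
where $C$ and $\beta$ are integers and $G^+$ and $G^-$ are multisets of polynomial size with elements in $\{1,\ldots,T\}$. Indeed, the second difference of $(g-\tau)_+$ is $1$ at $\tau=g$ and $0$ elsewhere. So we can choose $G^+$ and $G^-$ to match all second differences of $K$, and what remains is affine.

By adding the same element to both multisets we ensure that $\mu:=|G^-|\geq1$. Adding a copy of $T$ to $G^+$ raises $\beta$ by one, so we can also ensure that $\beta\geq\mu+6\nu$. We put $\ell:=\beta+\mu$ and create the following pockets.
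\begin{itemize}
\item For each $g\in G^+$ there is an \PlL-pocket of size $g$. Let $R$ be the total number of light voters in these pockets and in the variable gadgets, and let $B:=T+R$.
\item For each $g\in G^-$ there is an \PlL-pocket of size $B$ and an \PlF-pocket of size $B-g$. We call these $2\mu$ pockets \emph{large}.
\end{itemize}

\begin{lemma}\label{lem:endgame}
Suppose all walls are owned as designated, and the variable anchors are occupied according to a balanced assignment~$x$. Suppose further that \PlL now places at most $\mu$ points, after which \PlF places $\ell$ points. Then under optimal play \PlF wins exactly $\theta+\Delta(x)$ light voters, where $\theta:=\mu B-C$.
\end{lemma}
\begin{proof}
Wherever \PlL plays, each large pocket yields at most one positive gain, each of the $2\nu$ variable gaps yields at most three, and all other gains are at most~$T$. So at most $2\mu+6\nu\leq\ell$ gains exceed~$T$. By Lemma~\ref{lem:last}, the number of light voters won by \PlF is the minimum of $\tau\ell+f_\tau$ over all $\tau\in\{0,\ldots,T\}$ and all placements of~\PlL.

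Fix $\tau$. Before \PlL moves, each large \PlL-pocket contributes $B-\tau\geq R$ to $f_\tau$, and the \PlF-pocket of $g\in G^-$ contributes $B-g\geq R$. Every other gap contributes at most~$R$. A point of \PlL affects only the gap in which it lies, and the contribution of that gap stays non-negative. By occupying the center of a pocket he reduces its contribution to zero. So the best he can do is to remove the $\mu$ largest contributions of the $2\mu$ large pockets. The large pockets then contribute
\[
\sum_{g\in G^-}\min(B-\tau,\,B-g)=\mu B-\mu\tau-\sum_{g\in G^-}(g-\tau)_+ .
\]
The other pockets contribute $\sum_{g\in G^+}(g-\tau)_+$, and the variable gadgets contribute $H_\tau(x)$. By~\eqref{eq:hinges} and $\ell-\mu=\beta$, the smallest value of $\tau\ell+f_\tau$ is therefore $\theta+K(\tau)+H_\tau(x)$. Now apply~\eqref{eq:K}.
\end{proof}

\subsection{The reduction}
The levels are, in this order: a single extra anchor; the walls of \PlP; the anchors of block~$1$; the walls of \PlQ together with some dummy anchors; and the anchors of blocks $2,\ldots,t-2$, one level per block. The schedule is as follows.
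\begin{itemize}
\item The moves of the first two levels belong to turn $1$, and those of the fourth level to turn~$2$.
\item For each block $i$, the first half of the moves of its level belong to turn $i$, and the second half to turn $i+1$.
\item Turn $t-1$ ends with $\mu$ further moves, and turn $t$ consists of $\ell$ moves.
\end{itemize}

Let $S$ be the number of light voters and let $M:=S+|\theta|+1$. Put $w_i:=(\Lambda-i+1)M$ for $2\leq i\leq\Lambda$. Let $\theta_{\PlP}:=\theta$ if $\PlF=\PlP$, and $\theta_{\PlP}:=S-\theta+1$ if $\PlF=\PlQ$. Finally, put
\[
w_1:=|A_4|\,w_4-|A_2|\,w_2+S-2\theta_{\PlP},
\]
where the number of dummy anchors in $A_4$ is chosen such that $w_1\geq w_2+M$. Polynomially many suffice. The levels of the blocks contribute equally to $W_{\PlP}$ and $W_{\PlQ}$, so $W_{\PlP}-W_{\PlQ}=S-2\theta_{\PlP}$. Hence $W_{\PlP}+\theta_{\PlP}=n/2$. In other words, \PlF wins the game if and only if she wins at least $W_{\PlF}+\theta$ voters. The number of voters and all coordinates are polynomially bounded.

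\begin{lemma}\label{lem:turns}
Player \PlF can win at least $W_{\PlF}+\theta$ voters if and only if the formula is true.
\end{lemma}
\begin{proof}
Suppose the formula is true. Player \PlF plays greedily. In the level of an existential block she occupies the anchors of the variables that her winning strategy sets to~$1$. If no anchor is free at the start of turn $t$, she plays that turn optimally. If the play is not tight, she wins at least $W_{\PlF}+M>W_{\PlF}+\theta$ voters.

Suppose the play is tight. The first move of each existential block's level is hers, so she set each such block after all earlier blocks had been set. By Lemma~\ref{lem:greedy}(ii) all anchors are occupied before turn~$t$. They encode a balanced assignment $x$ that satisfies the equations, and the walls are owned as designated. All earlier moves of \PlF occupied anchors. Player \PlL spent $s_{\PlL}(N)$ moves on anchors, so he has at most $\mu$ other points. By Lemma~\ref{lem:endgame} and~\eqref{eq:delta}, player \PlF wins at least $W_{\PlF}+\theta$ voters.

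Now suppose the formula is false. Player \PlL plays greedily. In the level of a universal block he occupies the anchors of the variables that his winning strategy sets to~$0$. If no anchor is free after move $N$, he plays his last $\mu$ moves optimally. If the play is not tight, then \PlF wins at most $W_{\PlF}-M+S<W_{\PlF}+\theta$ voters. If it is tight, then the first $N$ moves occupied exactly the anchors, because move $N+1$ belongs to~\PlL. They encode a balanced assignment that violates some equation. By Lemma~\ref{lem:endgame} and~\eqref{eq:delta}, player \PlF wins at most $W_{\PlF}+\theta-1$ voters.
\end{proof}

Using Lemma~\ref{lem:project} once more, we obtain the following theorem.

\begin{theorem}\label{thm:ph}
For every $d\geq1$ and every fixed $t\geq3$, deciding whether \PlP wins the discrete Voronoi game with $t$ turns in $\Reals^d$ is $\Sigma_{t-2}^P$-hard.
\end{theorem}

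\section{Containment in PSPACE and \texorpdfstring{$\Sigma_{t-2}^P$}{Sigma(t-2)} for \texorpdfstring{$d=1$}{d=1}}\label{sec:contain}
By Lemma~\ref{lem:project} we may play on $I$. By Lemma~\ref{lem:grid} and backward induction, the value does not change if the $i$-th move of the game is restricted to $I\cap4^{-i}\Ints$. In the restricted game a play has polynomially many moves, each move has polynomially many bits, and the outcome of a play can be computed in polynomial time. A depth-first search of the game tree therefore computes $\Gamma_\sigma(V)$ in polynomial space, for any schedule.

Now let $t\geq3$ be fixed. Then $\Gamma_\sigma(V)\geq n/2$ if and only if there is a first turn such that for all second turns, and so on up to turn $t-2$, the resulting position has value at least $n/2$. Each of these turns is described by a string of polynomial length. The final condition can be checked in polynomial time by Theorem~\ref{thm:two}. So the problem lies in $\Sigma_{t-2}^P$. Combining these bounds with Theorems~\ref{thm:pspace} and~\ref{thm:ph} gives our main result.

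\begin{theorem}
Deciding whether \PlP wins the discrete Voronoi game in $\Reals^1$ is PSPACE-complete, both for arbitrary schedules and for the alternating game. For every fixed number $t\geq3$ of turns it is $\Sigma_{t-2}^P$-complete.
\end{theorem}

\section{Concluding remarks}
We determined the complexity of the discrete Voronoi game on a line for every number of turns, and thereby proved the conjecture of De Berg~\etal~\cite{bkm}. Like their hardness proof in the plane, our reductions use coinciding voters. The reason is that a point placed on such a cluster keeps it for good, whereas a cluster of distinct voters can be split by the opponent. We do not know whether the game on a line stays hard when all voters are distinct. For the same reason our proof does not apply to the continuous game considered by Fekete and Meijer~\cite{fekete}.

For $d\geq2$ we have proved hardness only. De Berg~\etal remark that their algebraic method places the multi-round game in PSPACE. We do not use or claim this, since the sentence describing the game has an unbounded number of quantifier alternations; see~\cite{devil} for the complexity of such sentences. Finally, it would be interesting to know whether $\Gamma_\sigma(V)$ can be approximated in polynomial time on a line, within an additive error of $\varepsilon n$.

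\end{document}
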